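\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\def\dbar{\bar\partial}
\def\ddbar{\partial\dbar}
\def\C{{\mathbb C}}
\def\H{{\mathcal H}}
\def\E{{\mathcal E}}
\def\Err{{\mathcal R}}
\def\Re{{\rm Re}\,}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[]{Curvature of direct images for K\"ahler fibrations with complete fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Berndtsson, the direct image of $K_{X/Y}\otimes L$ is
(semi)positive if $L$ is a (semi)positive line bundle on a K\"ahler manifold $X$
fibered over $Y$ with compact fibers. We show that it suffices that each fiber be
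complete, if along the fibers the Ricci curvature has a quadratic lower bound and
the curvature of $L$ a quadratic upper bound. The total space is not assumed to
be pseudoconvex or complete, and no bound is imposed on the variation of the
fibers. The positivity obtained is that of Griffiths, which over a curve is that
of Nakano. Over a plane domain we also prove H\"ormander's estimate on the total
space. An example shows that positivity can fail when almost all fibers are
compact and the others lack a single point.
\end{abstract}

\maketitle

\section{Introduction}

Let $p:X\to Y$ be a surjective holomorphic submersion onto a connected manifold,
with connected fibers $X_t$ of dimension $n\geq1$. Let $\omega$ be a K\"ahler form
on $X$, and let $L$ be a holomorphic line bundle on $X$ with a smooth metric
$e^{-\phi}$ of curvature $\theta=i\ddbar\phi\geq0$. We denote by $E_t$ the Hilbert
space of holomorphic $L$-valued $(n,0)$-forms on $X_t$ with
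$$
\|u\|_t^2=\int_{X_t}[u,u]<\infty,\qquad [u,u]=i^{n^2}u\wedge\bar u\,e^{-\phi}.
$$
The main theorem of Berndtsson's paper \cite{B2} states that, when the fibers are
compact, these spaces form a vector bundle $E$ which is semipositive in the sense
of Nakano, and positive if $L$ is positive.

For compact fibers this has been extended to singular fibers, singular metrics
and higher direct images, see \cite{PT}, \cite{IMW} and \cite{QZZ}. For noncompact
fibers there are the results of \cite{B1}, \cite{B2}, \cite{Wang} and \cite{Upa},
all of which assume that the total space is pseudoconvex. More generally one can
assume that the total space carries a complete K\"ahler metric. Demailly's form
of H\"ormander's estimate \cite{Dem} is then available, and positivity can be
read off from that estimate as in \cite{DNWZ}. These are hypotheses on how the
fibers fit together at infinity. Compactness, on the other hand, is checked on
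one fiber at a time. We shall see that in the noncompact case too it is enough
to make assumptions on the individual fibers.

Assume that $\omega_t=\omega|_{X_t}$ is {\it complete for every $t$}. Our main
hypothesis is the following.

\smallskip\noindent
{\bf (A)} {\it Locally over $Y$ there is a constant $K$ such that
$$
\Ric(\omega_t)\geq-K(1+r^2)\,\omega_t,\qquad \theta|_{X_t}\leq K(1+r^2)\,\omega_t,
$$
where $r$ is the distance in $X_t$ to a point depending continuously on $t$.}

\smallskip\noindent
This is automatic if the fibers are compact, and it involves no derivatives with
respect to $t$. The proof also works without curvature bounds, under an
alternative hypothesis.

\smallskip\noindent
{\bf (B)} {\it There is a smooth function $\varrho\geq0$ on $X$ such that
$(p,\varrho)$ is proper, $|\partial\varrho|\leq1$ along the fibers, and locally
over $Y$
$$
|V\varrho|\leq|V|+e^{K(1+\varrho^2)}
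$$
whenever $V$ is the $\omega$-horizontal lift of a unit $(1,0)$-vector on $Y$.}

\smallskip\noindent
If $\omega$ is complete on $X$, then (B) holds without the exponential term. So
(B) covers pseudoconvex families.

The spaces $E_t$ need not form a locally trivial bundle. In section 2 we define a
dense class of {\it test sections} $u$ of $E$, and define $(\Theta^Eu,u)$ as a
distribution on a curve in the base.

\begin{thm}
Assume that the fibers are complete and that {\rm(A)} or {\rm(B)} holds. Then $E$
is semipositive in the sense of Griffiths, and positive if $L$ is positive. More
precisely, over any smooth curve in $Y$ with coordinate $t$, every test section
$u$ has $\dbar_tu$ in $L^2$, and $(\Theta^Eu,u)$ is a measure satisfying
$$
(\Theta^Eu,u)\geq\int_{X_t}c(\phi)[u,u],\qquad
c(\phi)=\inf\{\theta(\xi,\xi);\ dp(\xi)=\partial/\partial t\}.
$$
\end{thm}

Here $\theta(\xi,\xi)=\sum\phi_{a\bar b}\xi_a\bar\xi_b$. The lower bound is the one
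found in \cite[(3.1) and (6.1)]{B2} for product families. As in that paper, there
is a consequence for the Bergman kernel of the fibers,
$$
\mathcal K(t,z)=\sup\{|u(z)|^2;\ u\in E_t,\ \|u\|_t\leq1\}.
$$

\begin{cor}
Under the same assumptions, either $\mathcal K=0$ almost everywhere, or
$\log\mathcal K$ agrees almost everywhere with a plurisubharmonic weight on
$K_{X/Y}\otimes L$.
\end{cor}

Over a one dimensional base we get the full $L^2$-estimate for $\dbar$. Thus the
completeness of the manifold in Demailly's theorem for $(n+1,1)$-forms can be
replaced by conditions on the level sets of one holomorphic function.

\begin{thm}
Assume in addition that $Y$ is a domain in $\C$. Let $f$ be a $\dbar$-closed
$L$-valued $(n+1,1)$-form in $L^2_{loc}(X)$. If the right hand side below is
finite, there is a solution of $\dbar v=f$ with
$$
\int_X|v|^2e^{-\phi}\leq\int_X|f|^2_\theta\,e^{-\phi}.
$$
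\end{thm}

Hypothesis (A) passes from $X$ to $X'$ whenever $X'\to X$ is a local
biholomorphism that restricts to a connected covering of each fiber. Such a map
need not be a covering of $X$, so it gives no evident way of transferring
pseudoconvexity or completeness of the total space. This difficulty is familiar
from Brunella's theorem on the Poincar\'e metric of foliations by curves
\cite{Bru}, where a main step is to prove a convexity property of a family of
coverings of leaves. Under (A) no such step is needed, whatever the dimension of
the fibers.

One might expect that completeness matters only for almost all $t$, or only up to
sets that are removable for $L^2$ holomorphic forms. Both guesses are wrong.

\begin{thm}
There is a compact set $A\subset\C\times\mathbb P^1$, which meets every fiber in at
most one point and misses almost every fiber, with the following property. On
$X=(\C\times\mathbb P^1)\setminus A$ the bundle $L=O(2)$ has a smooth metric whose
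curvature $\omega$ is a K\"ahler form, all fibers have positive Ricci curvature,
and $E$ is a line bundle with a continuous metric which is not semipositive.
\end{thm}

The statement one would like best is that completeness of all the fibers alone
gives Nakano positivity. I can neither prove nor disprove this, and Theorem 1.1
falls short of it in two ways. First, we need (A) or (B). The growth rates there
are those that the Gaussian decay of a heat flow can absorb. Second, when
$\dim Y>1$ we get only Griffiths positivity, since the term $|M_{00}|^2$ of
section 3 is then replaced by an indefinite quadratic form, which we cannot
control under weak limits.

Let us finally describe the proof. In \cite{B2} a section of $E$ is represented by
a form on $X$ whose $\dbar$ is primitive on a fiber, and Stokes' theorem is
applied. On noncompact fibers such representatives exist at best without any
control at infinity. We start instead from a compactly supported representative,
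and move it towards a primitive one by a heat flow along the fibers, slowed down
by a cutoff function $h$. The K\"ahler identities give an energy inequality for
this flow (section 3). Its only serious error term contains the horizontal
derivative of $h$, about which (A) says nothing. The main point (section 4) is
therefore to build $h$ from the solution of a semilinear equation on each fiber.
That solution has compact support, and its energy is subharmonic in $t$ up to a
controlled error because $\omega$ is closed and positive on the total space. The
Laplacian of the energy then bounds the horizontal derivative. This computation
is in the spirit of the variation formulas for Robin functions of Levenberg and
Yamaguchi \cite{LY}. The positive results are deduced in section 5, and Theorem
1.4 is proved in section 6.

\section{Curvature of fields of Bergman spaces}

Our hypotheses are preserved under restriction to a smooth curve in the base. We
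therefore assume from now on that $Y$ is a domain in $\C$. Put
$\omega_k=\omega^k/k!$ and
$$
\iint F=\int_Y\Big(\int_{X_t}F\,\omega_n\Big)\,idt\wedge d\bar t .
$$
If $V$ is the horizontal lift of $\partial/\partial t$, then
$\omega_{n+1}=|V|^2\omega_n\wedge idt\wedge d\bar t$. We identify a family $u$ of
$L$-valued $(n,0)$-forms on the fibers with the section $U=u\wedge dt$ of
$K_X\otimes L$. Pointwise norms include the weight $e^{-\phi}$, and those of $u$
are taken on the fiber. Thus $|u|=|V||U|$ and $\|U\|^2=\iint|u|^2$. Norms
$\|\cdot\|$ and scalar products $\langle\cdot,\cdot\rangle$ without subscript refer
to $L^2(X)$, and $(\cdot,\cdot)$ is the scalar product on a fiber.

By a {\it field} we mean a smooth compactly supported section $Z$ of
$T^{1,0}X\otimes K_X\otimes L$, and by a {\it bivector} such a section $B$ of
$\Lambda^2T^{1,0}X\otimes K_X\otimes L$. In holomorphic coordinates put
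\begin{equation}\label{div}
\dv Z=e^\phi\sum_a\partial_a(e^{-\phi}Z^a),\qquad
(\dv B)^a=e^\phi\sum_b\partial_b(e^{-\phi}B^{ab}).
\end{equation}
Under contraction, fields and bivectors are $L$-valued forms of bidegree $(n,0)$
and $(n-1,0)$, and $\dv$ is the operator $\partial^\phi$ of \cite{B2}, up to sign.
It is invariantly defined, and $\dv\dv B=0$.

Let $\H$ be the space of $u$ with $\iint|u|^2<\infty$ that are holomorphic on
almost every fiber, and let $P$ be the orthogonal projection on $\H$. By Weyl's
lemma, $\H^\perp$ is the closure of the divergences of {\it vertical} fields, that
is, fields with $dt(Z)=0$. These divergences are orthogonal to $E_t$ on each
fiber, so $P$ acts as the Bergman projection on almost every fiber.

A {\it test section} of $E$ is an element $u=P(dt(Z))$ of $\H$, where $Z$ is a
field. Test sections are dense in $\H$. Following \cite[Lemma 4.1]{B2} we put
$$
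Du=P(\dv Z).
$$
For $v\in\H$ we write $\dbar_tv=v'$ if $v'$ is in $L^2$ and
$\dbar(v\wedge dt)=d\bar t\wedge v'\wedge dt$ in the sense of distributions.
Applying $\dbar$ once more we see that $v'\in\H$. Integration by parts gives
$\langle Du,v\rangle=-\langle u,\dbar_tv\rangle$. In particular $Du$ depends only on
$u$, once we know that $\dbar_t$ is defined on test sections. Since
$D(\chi u)=\chi Du+(\partial_t\chi)u$ for smooth functions $\chi(t)$, we also have
\begin{equation}\label{compat}
\partial_t(u,v)=(Du,v)+(u,\dbar_tv)
\end{equation}
as distributions on $Y$. Thus $D$ is the Chern connection.

When $E$ is a smooth bundle its curvature is $\Theta^E=[D,\dbar_t]$, and
\begin{equation}\label{curv}
(\Theta^Eu,u)=\|Du\|_t^2-\|\dbar_tu\|_t^2
+\Re\big(\partial_t(\dbar_tu,u)-\dbar_t(Du,u)\big).
\end{equation}
In general we take \eqref{curv} as the definition, for test sections with
$\dbar_tu\in\H$. (Compare Raufi's treatment of singular metrics in finite rank
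\cite{Rau}.) For real smooth $\chi$ it gives
\begin{equation}\label{tensor}
\int_Y\chi^2(\Theta^Eu,u)\,idt\wedge d\bar t=\|D(\chi u)\|^2-\|\dbar_t(\chi u)\|^2 .
\end{equation}

\section{A heat flow along the fibers}

Choose locally a unitary frame $e_0=V/|V|,e_1,\dots,e_n$. Indices $a,b$ run from
$0$ to $n$, and $\lambda,\mu$ from $1$ to $n$. The symbols $\dbar_z$, $\nabla$ and
$\Delta$ refer to the fibers. For real functions we use the normalization
$|\nabla w|^2=\sum|w_\lambda|^2$ and $\Delta w=\sum w_{\lambda\bar\lambda}$, and
distances are measured in the Riemannian metric with this gradient and
Laplacian.

For a field $Z$, let $M_{ab}$ be the $a$-th component of $\dbar Z(\bar e_b)$, and
write $dt(Z)=U=u\wedge dt$. As $dt$ is holomorphic, $M_{0b}=|V|\,\dbar U(\bar e_b)$.
Hence
\begin{equation}\label{row}
M_{00}=\dbar U(\bar V),\qquad \sum_\lambda|M_{0\lambda}|^2=|\dbar_zu|^2 .
\end{equation}
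Define a bivector $\Sigma=\Sigma(Z)$ by
$$
\Sigma_{0\lambda}=-\Sigma_{\lambda0}=M_{0\lambda},\qquad
\Sigma_{\lambda\mu}=\tfrac12(M_{\lambda\mu}-M_{\mu\lambda}),
$$
and put $|\Sigma|^2=\sum_{a,b}|\Sigma_{ab}|^2$. The primitive representatives of
\cite{B2} correspond to $\Sigma=0$. The quantity we want to estimate is the
nonnegative quadratic form
$$
\E(Z)=\int_X\big(\theta(Z,Z)+|M_{00}|^2\big)\,\omega_{n+1}.
$$

\begin{lma}
For every field $Z$,
$$
\E(Z)+\|\Sigma\|^2+2\Re\langle Z,\dv\Sigma\rangle\leq\|\dv Z\|^2 .
$$
\end{lma}

\begin{proof}
Put $q(M,M')=\sum M_{ab}\overline{M'_{ba}}$. Since $\omega$ is K\"ahler, the
operators \eqref{div} are traces of covariant derivatives. Integrating by parts we
get, for any bivector $B$,
\begin{equation}\label{boch}
\|\dv Z\|^2=\int_X\big(\theta(Z,Z)+q(M,M)\big)\omega_{n+1},\qquad
\langle Z,\dv B\rangle=\int_Xq(M,B)\,\omega_{n+1}.
\end{equation}
The first formula is the Bochner--Kodaira identity, in which the Ricci terms
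coming from $T^{1,0}X$ and from $K_X$ cancel. The matrix $M'=M-\Sigma$ has
$M'_{00}=M_{00}$ and $M'_{0\lambda}=0$, and its block $M'_{\lambda\mu}$ is
symmetric. Therefore $q(M',M')\geq|M_{00}|^2$. Since
$q(\Sigma,\Sigma)=-|\Sigma|^2$, we have
$$
q(M,M)=q(M',M')+2\Re q(M,\Sigma)+|\Sigma|^2,
$$
and the lemma follows from \eqref{boch}.
\end{proof}

Let $Z^\circ$ be a field, and let $h\in C_c^\infty(X)$ satisfy $0\leq h\leq1$ and
$h=1$ on $\supp Z^\circ$. We consider the flow
\begin{equation}\label{flow}
\partial_sZ=\dv\big(h^2\Sigma(Z)\big),\qquad Z(0)=Z^\circ .
\end{equation}
It changes $Z$ by the divergence of a bivector, so it leaves $\dv Z$ fixed.

\begin{lma}
The flow \eqref{flow} has a smooth solution for $s\geq0$, supported in
$\supp h$ and over $p(\supp Z^\circ)$. On each fiber the corresponding $u$ solves
\begin{equation}\label{heat}
\partial_su=-\dbar_z^*\big(h^2\dbar_zu\big).
\end{equation}
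\end{lma}

\begin{proof}
Use \eqref{div} in coordinates $(t,z)$. It shows that $dt(\dv B)$ is the fiberwise
divergence of the vertical field obtained by contracting $B$ with $dt$. Thus $dt$
applied to \eqref{flow} gives \eqref{heat}. Write $Z=UV+W$ with $W$ vertical. The
bivector $QW:=\Sigma(W)$ is vertical, and $Q$ differentiates only along the fibers.
On vertical bivectors $\dv=-Q^*$, by \eqref{boch}. So the rest of \eqref{flow} reads
$$
\partial_sW=-Q^*h^2QW+\big(\dv(h^2\Sigma(UV))-(\partial_sU)V\big),
$$
where the last term is vertical by \eqref{heat}.

Both equations have the form $\partial_sy=-T^*Ty+F$, where $T$ is a first order
operator with smooth coefficients supported in $\supp h$, which commutes with
functions of $t$. The operator
$\mathcal D=\left(\begin{smallmatrix}0&T^*\\T&0\end{smallmatrix}\right)$ is
symmetric and has compactly supported coefficients. By the theory of symmetric
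hyperbolic systems (see \cite{Che}, \cite{Tay}), $e^{i\tau\mathcal D}$ acts on each
Sobolev space $H^l$, with norm at most $C_le^{C_l|\tau|}$. Hence
$$
e^{-s\mathcal D^2}=(4\pi s)^{-1/2}\int e^{-\tau^2/4s}e^{i\tau\mathcal D}\,d\tau
$$
preserves smoothness. We solve first for $u$, and then for $W$ by Duhamel's
formula.
\end{proof}

Suppose that $|\nabla h|\leq\eta$, and put
$$
\Err(s)=\iint|\dbar_zu|^2\,\big(|Vh|-\eta|V|\big)_+^2 .
$$

\begin{lma}
For all $S>0$ and $\kappa>0$,
$$
\|Z(S)\|^2+\int_0^S\E(Z)\,ds\leq e^{(16\eta^2+\kappa)S}
\Big(\|Z^\circ\|^2+S\|\dv Z^\circ\|^2+\frac4\kappa\int_0^S\Err\,ds\Big).
$$
\end{lma}

\begin{proof}
We have $\partial_sZ=h(h\dv\Sigma+2\Sigma\cdot\partial h)$, where
$(\Sigma\cdot\partial h)_a=\sum_b\Sigma_{ab}\,e_b(h)$. So $Z$ vanishes where $h=0$,
and $Z/h$ is bounded together with its $s$-derivative where $h>0$. Let
$I(s)=\int_{h>0}|Z/h|^2\omega_{n+1}$. Then
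$$
I'\leq2\Re\langle Z,\dv\Sigma\rangle+4\int_{h>0}|Z/h|\,|\Sigma\cdot\partial h|\,\omega_{n+1}.
$$
By \eqref{row},
$|\Sigma\cdot\partial h|\leq2\eta|\Sigma|+|\dbar_zu|(|e_0h|-\eta)_+$. The last term
above is therefore at most $\|\Sigma\|^2+(16\eta^2+\kappa)I+4\Err/\kappa$. Lemma
3.1 now gives
$$
I'+\E(Z)\leq\|\dv Z^\circ\|^2+(16\eta^2+\kappa)I+4\Err/\kappa .
$$
Integrate this, using $I(0)=\|Z^\circ\|^2$ and $I(S)\geq\|Z(S)\|^2$.
\end{proof}

\section{K\"ahler fibrations with complete fibers}

We now choose $h$ so that $\eta$ and $\Err$ are small. Under (A) we have no control
of the horizontal derivative of the distance function, so we need a substitute
for it. In this section $R$ is a large integer, and constants $C$ and $c$ do not
depend on $R$.

\begin{prop}
Assume {\rm(A)} and let $Y'\Subset Y$. There are smooth functions $\rho=\rho_R$ on
$p^{-1}(Y')$ with the following properties.

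{\rm(i)} $\rho_R\to0$ locally uniformly. The set $\{\rho_R\leq3/4\}$ is proper over
$Y'$, and $r\leq CR$ on it.

{\rm(ii)} $|\nabla\rho_R|\leq C/R$ and $\Delta\rho_R\geq-C$.

{\rm(iii)} $\iint|V\rho_R|^2\leq e^{R^2}$.
\end{prop}

\begin{proof}
Take $Y'\Subset Y''\Subset Y$. Choose $\zeta\in C_c^\infty(X)$, $0\leq\zeta\leq1$,
equal to $1$ near a compact set $X^\circ$ that meets every fiber over
$\overline{Y''}$. The fibers are connected, and a path in one fiber can be moved
to nearby fibers. Hence the points of any compact subset of
$p^{-1}(\overline{Y''})$ can be joined to the interior of $\{\zeta=1\}$, with
endpoints in a fixed compact part of that interior, by paths in the fibers which
have bounded length and stay in a fixed compact set. In particular we may take $r$
in (A) to be the distance to $X_t\cap\supp\zeta$.

Put $f=\zeta^R$ and $\epsilon=e^{-\gamma R^2}$, where $\gamma\leq1/4$ is a constant
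chosen below. Let $g$ be the odd function with $g(w)=w+\sqrt{\epsilon w}$ for
$w\geq0$. On each fiber over $Y''$ we solve
\begin{equation}\label{semi}
\Delta w=R^2\big(g(w)-f\big).
\end{equation}
The square root serves to give $w$ compact support, a phenomenon well known from
\cite{BBC}. In the first two steps we multiply the metric of the fiber by $R^2$.
The equation then becomes $\Delta w=g(w)-f$, the distance $r$ becomes
$\tilde r=Rr$, and $\Ric\geq-C$ where $\tilde r\leq R^2$.

\smallskip
{\it Step 1: compact support.} Fix $t_0$, and a smooth relatively compact domain
$\Omega\subset X_{t_0}$ containing $\{r\leq2R\}$; this is possible by completeness.
(If the fiber is compact, take all of it.) A smooth trivialization of $p$ near
$\overline\Omega$ identifies $\Omega$ with a domain in $X_t$, which contains
$\{r\leq R\}$ when $t$ is near $t_0$. Since $g$ is increasing, \eqref{semi} has a
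unique solution in $\Omega$ with zero boundary values, obtained by minimizing a
convex functional. It is of class $C^{2,1/2}$, and $0\leq w\leq1$. Extend it by
zero.

Let $m_j$ be the supremum of $w$ on $\{\tilde r\geq j\}$. As $w$ is subharmonic
outside $\supp\zeta$, this is attained where $\tilde r=j$. Take $j\leq R^2/2$ and a
point $x$ with $\tilde r(x)=j+1$, and let $d$ be the distance to $x$. On the unit
ball about $x$ we have $f=0$, and $\Delta d^2\leq C$ weakly, by Laplacian
comparison. For a small constant $c\in(0,1)$, both
$$
m_j(1-c+cd^2)\qquad\text{and}\qquad c\epsilon d^4
$$
are therefore supersolutions of $\Delta w=g(w)$ on this ball. By comparison,
$m_{j+1}\leq(1-c)m_j$, and $m_{j+1}=0$ if $m_j\leq c\epsilon$. With $\gamma=c/4$ we
conclude that, for large $R$,
$$
w=0\quad\text{where } r\geq R/2.
$$
Thus $w$ is a compactly supported solution on all of $X_t$. By the maximum
principle there is only one, so $w$ is well defined on $p^{-1}(Y'')$.

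\smallskip
{\it Step 2: estimates along the fibers.} Put $y=w+\epsilon$. Then $g(w)\leq2y$,
so $\Delta y\leq2y$. On a unit ball where $f=1$, testing the equation against a
bump function shows that the mean of $y$ is at least $c$. Apply the weak Harnack
inequality \cite[Theorem 8.18]{GT} to a chain of $O(R)$ unit balls along the paths
mentioned above. It follows that
\begin{equation}\label{lower}
y\geq e^{-CR}\quad\text{on any fixed compact set,}
\end{equation}
with $C$ depending on the set. In particular
$$
|\nabla f|\leq C\zeta^{R-1}\leq C(f+y),
$$
as one sees by separating the points where $\zeta$ is above and below a small
constant.

We now use the argument of Cheng and Yau \cite{CY}. Put $v=\log y$,
$G=|\nabla v|^2$ and $\beta=f/y$, so that $\Delta v=g(w)/y-\beta-G$. At a positive
maximum of $G$ we have $w>0$, so $w$ is smooth nearby. Since $\nabla G=0$ there,
$$
\nabla v\cdot\nabla\Delta v=g'(w)G-\frac{\nabla v\cdot\nabla f}{y}
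-\Big(\frac{g(w)}y-\beta\Big)G\geq-C(\beta+1)\sqrt G-2G .
$$
Bochner's formula and $|\nabla^2v|^2\geq(\Delta v)^2/2n$ then give
$$
0\geq\frac1{2n}(G+\beta-2)_+^2-C(\beta+1)\sqrt G-CG .
$$
Hence $G\leq C$. Returning to the original metric, we have shown that
\begin{equation}\label{grad}
|\nabla\log y|\leq CR,\qquad\Delta\log y\leq2R^2 .
\end{equation}

\smallskip
{\it Step 3: the horizontal derivative.} Work again near $t_0$ in the
trivialization of Step 1. Replace $g$ by the smooth function
$$
g_\delta(w)=w+\sqrt\epsilon\,w(w^2+\delta^2)^{-1/4},\qquad
g_\delta'(w)\geq1+\tfrac12\sqrt\epsilon\,(w^2+\delta^2)^{-1/4}.
$$
The corresponding solutions $w_\delta$ of the Dirichlet problem in $\Omega$ are
smooth in all variables, by the implicit function theorem. By Schauder estimates
and uniqueness, $w_\delta\to w$ in $C^2(\overline\Omega)$ as $\delta\to0$, uniformly
in $t$. If a dot denotes a real derivative in $t$, then
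$$
-\Delta\dot w_\delta+R^2g'_\delta(w_\delta)\dot w_\delta=R^2\dot f+\dot\Delta w_\delta .
$$
The right hand side is bounded independently of $\delta$. Multiplying by
$\dot w_\delta$ we find that $\int_\Omega g'_\delta(w_\delta)\dot w_\delta^2$ is bounded
as well. Thus $w_\delta\to w$ weakly in $W^{1,2}$ of the total space. Moreover
$dw_\delta\to0$ strongly in $L^2$ on the set $\{w=0\}$, since $g'_\delta(w_\delta)$
tends to infinity uniformly there. These bounds depend on $R$ in an unknown way,
and we use them only to pass to the limit in $\delta$.

Let $\Gamma_\delta$ be the primitive of $g_\delta$ that vanishes at $0$, and consider
on the total space the form
$$
T_\delta=i\partial w_\delta\wedge\dbar w_\delta\wedge\omega_{n-1}
+2R^2\Gamma_\delta(w_\delta)\,\omega_n .
$$
Let $H$ be the complex Hessian of $w_\delta$ on $X$, so that
$\tr H=H_{00}+\Delta w_\delta$. Since $\omega$ is closed,
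$$
i\ddbar T_\delta=\Big(|H|^2-(\tr H)^2+2R^2g_\delta\tr H
+2R^2g'_\delta|\partial w_\delta|^2\Big)\omega_{n+1}.
$$
Now $|H|^2-(\tr H)^2\geq H_{00}^2-(\tr H)^2\geq-2\Delta w_\delta\tr H$. Using the
equation and $g'_\delta\geq1$, we obtain
\begin{equation}\label{T}
i\ddbar T_\delta\geq2R^2\big(|\partial w_\delta|^2\omega_{n+1}
+f\,i\ddbar w_\delta\wedge\omega_n\big).
\end{equation}

Integrate \eqref{T} against $\chi(t)\chi_1$. Here $\chi\geq0$ is smooth and
supported near $t_0$, and $\chi_1\geq0$ lies in $C_c^\infty(\Omega)$ and equals $1$
near the supports of $w$ and $f$. The terms in which $\chi_1$ is differentiated
tend to zero with $\delta$, because $T_\delta\to0$ in $L^1$ on $\{w=0\}$. We get
\begin{equation}\label{CLN}
2R^2\iint\chi|Vw|^2\leq\int_Ye\;i\ddbar\chi-2R^2\int_Xw\,i\ddbar(\chi f)\wedge\omega_n ,
\end{equation}
where
$$
0\leq e(t)=\int_{X_t}\big(|\nabla w|^2+2R^2\Gamma_0(w)\big)\omega_n
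\leq2R^2\int_{X_t}fw\,\omega_n\leq CR^2 .
$$
The bound on $e$ follows on multiplying \eqref{semi} by $w$. Inequality
\eqref{CLN} is linear in $\chi$ and makes no reference to $\Omega$. By a partition
of unity it holds for all $\chi\geq0$ in $C_c^\infty(Y'')$. Taking a fixed $\chi$
equal to $1$ near $\overline{Y'}$ we conclude that
\begin{equation}\label{hor}
\iint\chi|Vw|^2\leq CR^2 .
\end{equation}

\smallskip
{\it Step 4.} The function $-\log(w+\epsilon)/(\gamma R^2)$ equals $1$ where $w=0$.
By \eqref{lower}, \eqref{grad} and \eqref{hor} it satisfies (i), (ii) and (iii),
the last with the better bound $Ce^{2\gamma R^2}$. It lies in $W^{1,2}_{loc}$, and
its derivatives of order at most two along the fibers are continuous on the total
space. Convolution in coordinates $(t,z)$ and a partition of unity give smooth
approximations in both of these senses. We let $\rho$ be a sufficiently close one.
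\end{proof}

\begin{prop}
Assume {\rm(A)} or {\rm(B)}, and let $Y_0\Subset Y$. There are a time $S>0$,
numbers $\eta_R\to0$, and functions $h_R\in C_c^\infty(X)$ with $0\leq h_R\leq1$ and
$|\nabla h_R|\leq\eta_R$, such that the following holds. On any compact subset of
$p^{-1}(Y_0)$ we have $h_R=1$ for large $R$. For every field $Z^\circ$ supported
over $Y_0$, the flow \eqref{flow} with $h=h_R$ satisfies
$$
\int_0^S\Err\,ds\to0\qquad(R\to\infty).
$$
\end{prop}

It will be important that $S$ does not depend on $Z^\circ$.

\begin{proof}
Choose $Y_0\Subset Y'\Subset Y$, and $\chi\in C_c^\infty(Y')$ with values in $[0,1]$
and equal to $1$ on $Y_0$. Let $\Phi$ be smooth and decreasing, equal to $1$ on
$(-\infty,1/2]$ and to $0$ on $[3/4,\infty)$. Put
$$
h=\chi(t)\Phi(\rho),\qquad\eta=C/R,
$$
where $\rho$ is given by Proposition 4.1 in case (A), and $\rho=\varrho/R$ in case
(B). By Lemma 3.2 we need only consider $t\in Y_0$. There $Vh$ vanishes unless
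$\rho\geq1/2$ and $h>0$.

\smallskip
{\it Case} (A). Within distance $1$ of $\supp h$ in the fibers we have
$\Ric\geq-CR^2\omega_t$ and $\theta\leq CR^2\omega_t$. In terms of the Chern
connection of $K_{X_t}\otimes L$, equation \eqref{heat} is
$$
\partial_su=\sum_\lambda\big(h^2\nabla_\lambda\nabla_{\bar\lambda}u
+2hh_\lambda\nabla_{\bar\lambda}u\big).
$$
We also have
$$
\Delta|u|^2\geq|\dbar_zu|^2+2\Re\sum_\lambda\nabla_\lambda\nabla_{\bar\lambda}u\cdot\bar u
-\tr(\theta-\Ric)|u|^2 ,
$$
where the trace is taken on the fiber. By Cauchy's inequality,
$$
\partial_s|u|^2\leq h^2\Delta|u|^2+CR^2|u|^2 .
$$
The same holds for $\partial_su$, which solves the same equation, with initial
values bounded independently of $R$ and supported in $\supp Z^\circ$. By (ii) we
have $\Delta h\leq C$, and the function $\Psi=h^2e^{-10R^2\rho}$ satisfies
$h^2\Delta\Psi\leq CR^2\Psi$. Since $\rho\to0$ on $\supp Z^\circ$, the maximum
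principle gives
$$
|u|^2+|\partial_su|^2\leq h^2\exp\big(R^2(C_1s-10\rho+o(1))\big),
$$
with $C_1$ independent of $Z^\circ$. Take $S=1/(4C_1)$ and $\mu=e^{-3R^2/2}$. For
$s\leq S$ and large $R$ we then have
$$
|u|,\ |\partial_su|\leq\mu h\qquad\text{where }\rho\geq1/3 .
$$

Fix $x$ with $\rho(x)\geq1/2$ and $h(x)>0$, and let $B$ be the ball in the fiber
with center $x$ and radius $\ell=h(x)/R$. On $2B$ we have $\rho\geq1/3$, and $h$ is
comparable to $h(x)$. Multiply \eqref{heat} by $\psi^2u$, where $\psi$ is a cutoff
function for $2B$ equal to $1$ on $B$. Using volume doubling, we find that the mean
of $|\dbar_zu|^2$ over $B$ is at most $CR^2\mu^2$. Equation \eqref{heat} also shows
that $\alpha=\dbar_zu$ satisfies
$$
|\dbar_z^*\alpha|\leq C(\mu+|\alpha|)/\ell
$$
on $B$. By Lemma 7.1 in the appendix, $|\dbar_zu(x)|^2\leq CR^2\mu^2$. Together with
(iii) this gives
$$
\Err(s)\leq CR^2e^{-3R^2}\iint|V\rho|^2\leq CR^2e^{-2R^2}.
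$$

\smallskip
{\it Case} (B). Here we use the weighted energy method of Gaffney and Davies
\cite{Dav}. Let $\psi=a\varrho-\log(h+\delta)$ with $a,\delta>0$, so that
$h|\nabla\psi|\leq a+1$. From \eqref{heat},
$$
\partial_s\iint e^{2\psi}|u|^2+\iint e^{2\psi}h^2|\dbar_zu|^2
\leq4(a+1)^2\iint e^{2\psi}|u|^2 .
$$
Integrate in $s$, let $\delta\to0$, and take $a=(2K+1)R$. This gives
$$
\int_0^S\iint_{h>0,\ \varrho\geq R/2}|\dbar_zu|^2\,ds
\leq\exp\big(-(2K+1)R^2+4(2K+1)^2SR^2+O(R)\big).
$$
By (B), $(|Vh|-\eta|V|)_+^2\leq Ce^{2KR^2}$. So any $S<1/(4(2K+1)^2)$ will do.
\end{proof}

\section{The proof of Theorems 1.1 and 1.3}

Both theorems follow from the next proposition, which takes the place of the
choice of primitive representatives in \cite[Proposition 4.2]{B2}.

\begin{prop}
Assume {\rm(A)} or {\rm(B)}. For every field $Z^\circ$ there are bivectors $B_j$
such that $Z_j=Z^\circ+\dv B_j$ satisfies
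$$
\limsup_{j\to\infty}\E(Z_j)\leq\|\dv Z^\circ\|^2 .
$$
Moreover, if $dt(Z_j)=u_j\wedge dt$, then $u_j$ is bounded in $L^2$ and
$\dbar_zu_j\to0$ in $L^2_{loc}$.
\end{prop}

\begin{proof}
Choose $Y_0\Subset Y$ containing $p(\supp Z^\circ)$, and let $S$ be as in Proposition
4.2. Let $C_j$ be compact sets that exhaust $p^{-1}(Y_0)$. Run the flow
\eqref{flow} $j$ times in succession, each time for time $S$. At the start of each
run the field has compact support over $Y_0$. We may therefore choose a new $h_R$,
equal to $1$ on that support and on $C_j$. Take first $\kappa$ small and then $R$
large in Lemma 3.3. During the run, the increase of $\|Z\|^2$ plus the integral of
$\E(Z)$ is then at most $S\|\dv Z^\circ\|^2+1/j$. Adding up,
$$
\int_0^{jS}\E(Z)\,ds\leq jS\|\dv Z^\circ\|^2+\|Z^\circ\|^2+1 .
$$
By \eqref{heat}, $\|u\|$ decreases in $s$, and
$$
2\int_0^{jS}\iint_{C_j}|\dbar_zu|^2\,ds\leq\|u(0)\|^2 .
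$$
Let $Z_j$ be the mean of $Z(s)$ over $[0,jS]$. All the claims follow by convexity.
\end{proof}

\begin{proof}[Proof of Theorem 1.1]
Let $u=P(dt(Z^\circ))$ be a test section, and take $Z_j$ from Proposition 5.1. Any
weak limit of $u_j$ lies in $\H$. Also $dt(\dv B_j)$ is the divergence of a vertical
field, so $Pu_j=u$. Hence $u_j\to u$ weakly. By \eqref{row}, the derivatives of
$u_j\wedge dt$ in the direction $\bar V$ are bounded in $L^2$. So $\dbar_tu$ exists
and is their weak limit. We have $\theta(Z_j,Z_j)\geq c(\phi)|dt(Z_j)|^2$ by the
definition of $c(\phi)$. Weak lower semicontinuity now gives
$$
\|\dbar_tu\|^2+\iint c(\phi)|u|^2\leq\|\dv Z^\circ\|^2 .
$$
We may add any vertical field to $Z^\circ$ without changing $u$. As the divergences
of such fields are dense in $\H^\perp$, we obtain
$$
\|\dbar_tu\|^2+\iint c(\phi)|u|^2\leq\|Du\|^2 .
$$
Apply this to $\chi u$ and use \eqref{tensor}. The compactly supported distribution
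$$
(\Theta^Eu,u)-\int_{X_t}c(\phi)[u,u]
$$
is thus nonnegative on $\chi^2$ for all real smooth $\chi$. Every nonnegative test
function $f$ is the limit of the squares of $\sqrt{f+\delta}$, so this distribution
is a positive measure.
\end{proof}

\begin{proof}[Proof of Corollary 1.2]
Here $Y$ may have any dimension. In local coordinates $(t,z)$, the function
$\mathcal K$ is locally bounded, and upper semicontinuous by a normal family
argument. Consider an affine line that is not contained in a fiber. It is a graph
$z=z(t)$ over a line in the base, to which we restrict the family. Let $b$ be a real
radial bump function with small support and integral $1$, and put
$$
Z=e^{\phi}\,b(z-z(t))\Big(\frac\partial{\partial t}
+\sum z'_\lambda(t)\frac\partial{\partial z_\lambda}\Big).
$$
Then $\dv Z=0$. By the mean value property, $u=P(dt(Z))$ represents evaluation at
$z(t)$. Locally in $t$ it is a test section with $Du=0$, and
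$N:=\|u\|_t^2$ equals $\mathcal K(t,z(t))$ for almost every $t$. By \eqref{compat},
\eqref{curv} and Theorem 1.1,
$$
|\partial_tN|^2\leq N\|\dbar_tu\|^2_t,\qquad
\partial_t\dbar_tN\geq\|\dbar_tu\|_t^2 .
$$
By Cauchy's inequality, convolutions $N_\delta$ of $N$ satisfy
$|\partial_tN_\delta|^2\leq N_\delta\,\partial_t\dbar_tN_\delta$. Hence
$\log(N+\epsilon)$ is subharmonic as a distribution, for each $\epsilon>0$.

By Fubini's theorem the complex Hessian of $\log(\mathcal K+\epsilon)$ is
nonnegative in every nonvertical direction, and so in every direction. This
function therefore agrees almost everywhere with a plurisubharmonic function. Let
$\epsilon$ decrease to zero, and use that $X$ is connected.
\end{proof}

\begin{proof}[Proof of Theorem 1.3]
Regard $f$ as a $(0,1)$-form with values in $K_X\otimes L$, and put
$\langle f,Z\rangle=\int\sum f_{\bar a}\overline{Z_a}\,\omega_{n+1}$ for fields $Z$.
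Since $\dbar f=0$, this vanishes when $Z=\dv B$. Proposition 5.1 therefore gives
$$
|\langle f,Z^\circ\rangle|^2=\lim|\langle f,Z_j\rangle|^2
\leq\|\dv Z^\circ\|^2\int_X|f|^2_\theta\,e^{-\phi}.
$$
By the Hahn--Banach theorem there is a $v$ with the stated bound such that
$\langle f,Z\rangle=-\langle v,\dv Z\rangle$ for all fields. This says that
$\dbar v=f$.
\end{proof}

\section{Fibers with one point removed}

We now prove Theorem 1.4. Starting from a metric that is positive only along the
fibers, we push its negativity into smaller and smaller sets by adding rapidly
oscillating terms. The device comes from convex integration \cite{Gro}.

Let $\psi$ be a smooth function on $\C$ which has a strict local maximum at $0$ and
is strictly subharmonic for $|t|\geq1/2$. Put
$$
\phi_0=2\log(1+|z|^2)+\psi(t).
$$
Call $D\times U$ a {\it box} if $D$ is an open disk and $U$ is open in
$\mathbb P^1$. We construct smooth metrics $\phi_j$ on $O(2)$, positive along the
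fibers, and finite families of boxes whose disks have disjoint closures. They will
be such that $i\ddbar\phi_j>0$ outside a compact subset of the union $A_j$ of the
boxes. For $j=0$ take the single box $\{|t|<1\}\times\mathbb P^1$.

Let $D\times U$ be a box of generation $j$. Since $\phi_j$ is positive along the
fibers, there is a $\chi\geq0$ in $C_c^\infty(D\times U)$ with
$$
i\ddbar\phi_j+\chi\,idt\wedge d\bar t>0\quad\text{on }D\times\mathbb P^1 .
$$
Write $\chi$ as a finite sum of functions $\chi_k\geq0$ with compact support in
$D\times U_k$, where $U_k\Subset U$ has diameter at most $2^{-j}$. In the torus
$\C/(\mathbb Z+i\mathbb Z)$ choose disks $D_k$ with disjoint closures and total area
less than $1/4$. Choose smooth periodic functions $\psi_k$ with
$(\psi_k)_{t\bar t}=1$ outside a compact subset of $D_k$. Over $D$ put
$$
\phi_{j+1}=\phi_j+\epsilon^2\sum_k\chi_k(t,z)\,\psi_k(t/\epsilon).
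$$
Then
$$
i\ddbar\phi_{j+1}=i\ddbar\phi_j
+\sum_k\chi_k\,(\psi_k)_{t\bar t}(t/\epsilon)\,idt\wedge d\bar t+O(\epsilon),
$$
where the error is supported in $\supp\chi$. As new boxes take those sets
$\epsilon\tilde D_k\times U_k$ that meet $\supp\chi$, with $\tilde D_k$ running over
the lifts of $D_k$ to $\C$. For small $\epsilon$ they are relatively compact in
$D\times U$, and their disks cover at most half of the area of $D$. Outside a compact
subset of their union the middle term above equals $\chi\,idt\wedge d\bar t$, so
$i\ddbar\phi_{j+1}>0$ there. We also take $\epsilon$ so small that
$\phi_{j+1}-\phi_j$ and its derivatives of order at most four along the fibers are
bounded by $2^{-j}\delta$, for a small fixed $\delta$.

Let $A=\bigcap\overline{A_j}$ and $\phi=\lim\phi_j$. Each fiber meets at most one box
of each generation, so it meets $A$ in at most one point. The projection of $A$ to
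$\C$ has measure zero. Outside $A$ the sequence $\phi_j$ is locally stationary, so
there $\phi$ is smooth and $\omega=i\ddbar\phi$ is a K\"ahler form. On each fiber
$\phi$ is $C^4$-close to $\phi_0$, so the Ricci curvature of the fibers is positive.

Points are removable for square integrable holomorphic forms. Hence $E_t$ is spanned
by the section $dz$ of the trivial bundle $K_{\mathbb P^1}\otimes O(2)$. The
continuous function $-\log\|dz\|_t^2$ differs from $\psi$ plus a constant by at most
$2\delta$. For small $\delta$ it violates the maximum principle near $0$, so $E$ is
not semipositive. This proves Theorem 1.4.

\section{Appendix}

We prove the local estimate used in section 4. The method is standard. The point to
check is that only a lower bound for the Ricci curvature is needed.

\begin{lma}
Let $B$ be a ball with center $x$ and radius $\ell$ in a complete K\"ahler manifold of
dimension $n$. Suppose that $\Ric\geq-C\ell^{-2}\omega$ and
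$0\leq\theta\leq C\ell^{-2}\omega$ on $2B$. Let $\alpha$ be a smooth $\dbar$-closed
$L$-valued $(n,1)$-form with $|\dbar^*\alpha|\leq C(\mu+|\alpha|)/\ell$ on $B$, where
$\mu>0$ is a constant. Then
$$
|\alpha(x)|^2\leq C'\Big(\mu^2+\frac1{|B|}\int_B|\alpha|^2\Big),
$$
with $C'$ depending only on $C$ and $n$.
\end{lma}

\begin{proof}
By scaling we may take $\ell=1$. On $L$-valued $(n,1)$-forms the Weitzenb\"ock formula
reads
$$
2\square=\nabla^*\nabla+(2\theta-\tr\theta)+(\tr\Ric-\Ric),
$$
where $\theta$ and $\Ric$ act on the $(0,1)$-index. Each eigenvalue of the last term is
a sum of $n-1$ eigenvalues of $\Ric$. The curvature terms are therefore bounded below.
With $F=\dbar^*\alpha$ we have $\square\alpha=\dbar F$, so
$$
\Delta|\alpha|^2\geq-C|\alpha|^2-2\Re(\dbar F\cdot\bar\alpha).
$$
Here $\dbar F\cdot\bar\alpha$ equals $|F|^2$ plus the divergence of a vector field of
length at most $C|F||\alpha|$. Thus $y=|\alpha|^2+\mu^2$ satisfies
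$$
\Delta y\geq\nabla\cdot\Xi-Cy,\qquad|\Xi|\leq Cy .
$$
Testing against $\psi^2y^{q-1}$, with $\psi$ compactly supported in $B$ and $q\geq2$,
gives
$$
\int|\nabla(\psi y^{q/2})|^2\leq Cq^2\int(\psi^2+|\nabla\psi|^2)\,y^q .
$$
By Saloff-Coste \cite[Theorem 3.1]{SC}, the Ricci bound implies that for some
$\nu=\nu(n)>1$ and all $f$ with compact support in $B$,
$$
\Big(\frac1{|B|}\int|f|^{2\nu}\Big)^{1/\nu}\leq\frac C{|B|}\int(|\nabla f|^2+f^2).
$$
Moser's iteration now yields, for $1/2\leq a<b\leq1$,
$$
\sup_{aB}y\leq C(b-a)^{-C}\Big(\frac1{|B|}\int_{bB}y^2\Big)^{1/2}
\leq\frac12\sup_{bB}y+\frac{C^2(b-a)^{-2C}}{|B|}\int_By .
$$
Iterating this along a suitable increasing sequence of radii removes the first term
on the right, and the lemma follows.
\end{proof}

\end{document}
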